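\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\begin{document}
\title[The cubic resonance-free region]{An elementary proof of the cubic
resonance-free region for a strictly convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jin's theorem that the resonances of a smooth strictly
convex obstacle with a Robin boundary condition satisfy
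$\Im\zeta\leqslant-S|\zeta|^{1/3}+C$. After complex scaling, we multiply the
equation by a weight taken from the ball of least curvature. The tangential
energy then has a sign, and one integration by parts reduces the theorem to the
Airy inequality on a half-line. No microlocal analysis is used. The constant $S$
is unchanged, and at high frequency $C$ is improved to $C|\zeta|^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{int}

Let $\OO\subset\RR^n$, $n\geqslant2$, be a bounded convex open set whose boundary
$X$ is smooth and has positive principal curvatures $K_1,\ldots,K_{n-1}$. We call
such an obstacle strictly convex, and write $\nu$ for the unit normal pointing out
of it. Given $\gamma\in C^\infty(X;\RR)$, let $P^{(\gamma)}$ be the operator
$-\Delta$ with domain
\[
\{u\in H^2(\RR^n\setminus\OO):\ \partial_\nu u+\gamma u=0\text{ on }X\}.
\]
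It is self-adjoint and bounded below. The resolvent
\[
R(\zeta)=(P^{(\gamma)}-\zeta^2)^{-1}:
L^2_{\rm comp}(\RR^n\setminus\OO)\to H^2_{\rm loc}(\RR^n\setminus\OO)
\]
continues meromorphically from $\Im\zeta>0$ across the real axis
(see \cite{SZ1}, \cite[\S4.2]{DZ}), and its poles are the resonances. For odd $n$
the continuation is defined on $\mathbb C$. For even $n$ it has a branch point at
$0$, and we use the branch $-\frac\pi2<\arg\zeta<\frac{3\pi}2$.

For a ball the resonances can be computed from Hankel functions, and those
closest to the real axis follow a cubic curve; see Watson \cite{W} and Stefanov
\cite{St}. Bardos--Lebeau--Rauch \cite{BLR} obtained a cubic resonance-free region
for nontrapping obstacles with analytic boundary. For strictly convex obstacles
with the Dirichlet condition, Harg\'e--Lebeau \cite{HL} showed that smoothness is
enough. Sj\"ostrand--Zworski gave a second proof in \cite{SZ3}, and in \cite{SZ4}
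showed that the resonances form bands when the curvature is pinched. Jin carried
the resonance-free region \cite{J1} and the bands \cite{J2} over to the Neumann and
Robin conditions.

In this paper we give a new proof of the main theorem of \cite{J1}, which is the
first assertion below. The second assertion, with its smaller remainder, comes
from the same argument.

\begin{thm}
\label{polefree}
Let $\OO$ and $\gamma$ be as above, and put
\begin{equation}
\label{const}
K=\min_{y\in X,\ 1\leqslant j\leqslant n-1}K_j(y),\qquad
S=2^{-\frac13}\cos\left(\frac\pi6\right)\zeta_1'K^{\frac23},
\end{equation}
where $-\zeta_1'$ is the largest zero of $\Ai'$. There is $C=C(\OO,\gamma)>0$
such that the region
\begin{equation}
\label{region}
\Im\zeta>-S|\zeta|^{\frac13}+C
\end{equation}
contains no resonance of $P^{(\gamma)}$. Moreover, every resonance with
$|\zeta|\geqslant C$ satisfies
\begin{equation}
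\label{sharp}
\Im\zeta\leqslant-S|\zeta|^{\frac13}+C|\zeta|^{-\frac13}.
\end{equation}
\end{thm}

We keep two ideas from the earlier proofs: complex scaling that starts at the
boundary, due to Sj\"ostrand--Zworski \cite{SZ2}, and the scaling angle $\pi/3$,
due to Harg\'e--Lebeau \cite{HL}. Together they produce an Airy operator in the
normal variable, whose linear potential is proportional to the second fundamental
form evaluated at the tangential frequency. To treat that frequency as a
parameter, \cite{J1}, following \cite{SZ3}, applies an FBI transform on $X$ and then
joins separate estimates near the glancing set, away from it, and away from the
boundary. The papers \cite{SZ4} and \cite{J2} use a second microlocalization and a
Grushin problem.

The new step is to multiply the equation by $(1+Kw)^2$, where $w$ is the
complexified distance to $\OO$. In the $j$-th principal direction the coefficient
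of the Laplacian becomes
\[
\left(\frac{1+Kw}{1+K_jw}\right)^2 .
\]
For $\arg w=\pi/3$ this has nonpositive imaginary part, because $K_j\geqslant K$.
Hence all tangential derivatives can be dropped from the imaginary part of the
energy identity. The linear potential now comes from the scalar term
$\zeta^2(1+Kw)^2$, and there is no need to localize in space or in frequency.

We also need less of the theory of complex scaling: only that a resonance gives
one decaying solution of the scaled equation. We obtain it by inserting a complex
distance into the free Green function. That device is known from the study of
perfectly matched layers around convex sets by Lassas--Somersalo \cite{LS}; see
also \cite[\S4.5]{DZ}. Quadratic forms along complex rays have a long history as
well. Abramov--Aslanyan--Davies \cite{AAD} bound resonances of Schr\"odinger
operators through the numerical range of the scaled operator, and for a ball our
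identity is an instance of Hille's Green transform \cite{Hi} of the radial
equation.

Section \ref{pr} derives the scaled equation and Section \ref{airy} proves the
one-dimensional inequality. Section \ref{lb} contains the main estimate, Theorem
\ref{lower}, from which Theorem \ref{polefree} is deduced in Section \ref{pf}. The
continuation to complex $w$ is justified in the Appendix. Besides the facts about
$P^{(\gamma)}$ recalled above, we use only elliptic regularity and classical
properties of the Hankel and Airy functions.

\section{Preliminaries}
\label{pr}

Throughout this section $\zeta\neq0$ is fixed and $|\arg\zeta|\leqslant\pi/6$.

\subsection{Resonant states}
The continued free resolvent $R_0(\zeta)=(-\Delta-\zeta^2)^{-1}$ on $\RR^n$ is
convolution with $E(|x|)$, where
\[
E(r)=\frac i4\left(\frac{\zeta}{2\pi r}\right)^{\frac n2-1}
H^{(1)}_{\frac n2-1}(\zeta r).
\]
The function $E$ is holomorphic in $\Re r>0$. The behavior of the Hankel function
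at $0$ and at $\infty$ \cite[\S\S10.7, 10.17]{NIST} and Cauchy's estimates give
\begin{equation}
\label{hankel}
|E^{(k)}(r)|\leqslant C_{k,\zeta}\,(1+|r|^{-n-k})\,e^{-\Im(\zeta r)},
\qquad \Re r>0,\quad k\geqslant0.
\end{equation}
The next lemma is a standard description of resonant states.

\begin{lem}
\label{state}
If $\zeta$ is a resonance, there is $f\in C_c^\infty(\RR^n)$ with
$\supp f\subset\overline\OO$ such that $u=R_0(\zeta)f$ satisfies
$\partial_\nu u+\gamma u=0$ on $X$ and does not vanish identically in
$\RR^n\setminus\OO$.
\end{lem}

\begin{proof}
Choose $g\in L^2_{\rm comp}$ such that $R(z)g$ has a pole at $z=\zeta$, and let
$u\neq0$ be its leading Laurent coefficient. Then $(-\Delta-\zeta^2)u=0$ outside
$\OO$ and $u$ satisfies the boundary condition. By elliptic regularity $u$ is
smooth up to $X$, and we extend it to a smooth function on $\RR^n$.

Let $\chi\in C_c^\infty(\RR^n)$ equal $1$ near $\overline\OO\cup\supp g$. The
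identities
\[
(1-\chi)R(z)g=R_0(z)[\Delta,\chi]R(z)g,\qquad
\chi u=R_0(z)(-\Delta-z^2)(\chi u)
\]
hold for $\Im z>0$, and so continue meromorphically. Take the leading Laurent
coefficient of the first at $\zeta$, put $z=\zeta$ in the second, and add. This
gives $u=R_0(\zeta)f$ with $f=\chi(-\Delta-\zeta^2)u$, which is smooth and
vanishes outside $\overline\OO$.
\end{proof}

\subsection{Complex scaling along the normals}
Let $W=d\nu$ be the shape operator of $X$. It is symmetric, with eigenvalues
$K_j\geqslant K>0$. The map $(y,w)\mapsto y+w\nu(y)$ is a diffeomorphism from
$X\times[0,\infty)$ onto $\RR^n\setminus\OO$, and it pulls the Euclidean metric
back to $dw^2+|(1+wW)dy|^2$. Writing $\nabla$ and $\Div$ for the gradient and
divergence on $X$, we therefore have
\begin{equation}
\label{lap}
\Delta=\mu^{-2}\partial_w\,\mu^2\partial_w+\mu^{-2}\Div\mu^2A\nabla,
\end{equation}
where
\[
A=(1+wW)^{-2},\qquad \mu=\det(1+wW)^{\frac12}=\prod_j(1+wK_j)^{\frac12}.
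\]
With principal square roots, $A$ and $\mu^{\pm1}$ are smooth in $(y,w)$ and
holomorphic in $w$ in a neighborhood of $X\times\{\Re w\geqslant0\}$. Put
\[
\omega=e^{\frac{\pi i}3},\qquad
\Sigma=\{te^{i\theta}:\ t\geqslant0,\ 0\leqslant\theta\leqslant\pi/3\}.
\]

\begin{lem}
\label{cont}
Let $f\in C_c^\infty(\RR^n)$, $\supp f\subset\overline\OO$, and $u=R_0(\zeta)f$.
Then
\begin{enumerate}
\item $U(y,w)=u(y+w\nu(y))$ extends from $w>0$ to a smooth function on
$X\times\{\Re w>0\}$ which is holomorphic in $w$;
\item $U$ and all its derivatives extend continuously from
$X\times(\Sigma\setminus\{0\})$ to $X\times\Sigma$;
\item on the ray $w=\omega t$, $U$ and all its derivatives are
$O(e^{-|\zeta|t/2})$ as $t\to+\infty$.
\end{enumerate}
\end{lem}

The proof is a differentiation under the integral sign and is given in the
Appendix.

\subsection{The weighted equation}
Define
\[
\rho=1+Kw,\qquad L=\partial_w^2+\Div A\nabla,\qquad V=\mu^{-1}L\mu,\qquad
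\beta=\gamma+K-\tfrac12\sum_jK_j .
\]
None of these depends on $\zeta$. We note that
\begin{equation}
\label{pot}
\rho^2V\ \text{ is bounded on }X\times\Sigma.
\end{equation}
This is clear for $|w|\leqslant1$. For $|w|\geqslant1$ put $\sigma=1/w$, so that
\[
A=\sigma^2(\sigma+W)^{-2},\qquad
\mu=w^{\frac{n-1}2}\det(\sigma+W)^{\frac12},\qquad
\partial_w=-\sigma^2\partial_\sigma .
\]
As $W\geqslant K$, the factors $(\sigma+W)^{-2}$ and $\det(\sigma+W)^{\pm1/2}$ are
smooth up to $\sigma=0$. Hence $V=O(|w|^{-2})$, which proves \eqref{pot}.

Let $\mathscr E$ be the space of smooth functions on $X\times[0,\infty)$ that
decay exponentially together with all their derivatives. On $\mathscr E$ we
consider the scaled operator
\begin{equation}
\label{scaled}
P=-\bar\omega^2\partial_t\,\rho^2\partial_t-\Div\rho^2A\nabla+\rho^2V,
\end{equation}
with all coefficients evaluated at $w=\omega t$, and the boundary condition
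\begin{equation}
\label{bc}
\partial_tv+\omega\beta v=0\quad\text{at }t=0.
\end{equation}

\begin{prop}
\label{eigen}
If $\zeta\neq0$ is a resonance with $|\arg\zeta|\leqslant\pi/6$, there is a nonzero
$v\in\mathscr E$ which satisfies \eqref{bc} and $(P-\zeta^2\rho^2)v=0$.
\end{prop}

\begin{proof}
Take $u$ from Lemma \ref{state} and $U$ from Lemma \ref{cont}. The equation
$(\Delta+\zeta^2)U=0$, with $\Delta$ given by \eqref{lap}, holds for $w>0$ and
hence for $\Re w>0$. Put $G=\mu U/\rho$. The product rule gives
\[
\mu\Delta U=(L-V)(\mu U),\qquad
\rho\,\partial_w^2(\rho G)=\partial_w(\rho^2\partial_wG).
\]
Multiplying the equation by $\rho\mu$, we obtain
\[
\partial_w(\rho^2\partial_wG)+\Div(\rho^2A\nabla G)+\rho^2(\zeta^2-V)G=0.
\]
By Lemma \ref{cont}(2), the limits of $U$ and $\partial_wU$ as $w\to0$ in $\Sigma$
can be computed along the real axis. Thus $\partial_wU=-\gamma U$ at $w=0$. At
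$w=0$ we also have $\mu/\rho=1$ and $\partial_w(\mu/\rho)=\frac12\sum K_j-K$, so
$\partial_wG=-\beta G$ there.

Let $v(y,t)=G(y,\omega t)$. Since $\partial_w=\bar\omega\partial_t$ on the ray,
$v$ satisfies the stated equation and \eqref{bc}. It lies in $\mathscr E$ by Lemma
\ref{cont}, as $\mu/\rho$ and its derivatives grow at most polynomially. If $v$
were zero, each $U(y,\cdot)$ would vanish by the identity theorem, and $u$ would
vanish outside $\OO$.
\end{proof}

\section{An estimate for the Airy operator}
\label{airy}

The lowest Neumann eigenvalue of $-\partial_t^2+qt$ on the half-line is
$\zeta_1'q^{2/3}$. We need this classical fact with a boundary term added. In this
section $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

\begin{lem}
\label{airylem}
Let $B>0$ and $q\geqslant B^3$. If $\phi\in C^\infty([0,\infty))$ and $\phi,\phi'$
decay exponentially, then
\[
\int_0^\infty\big(|\phi'|^2+qt|\phi|^2\big)\,dt-B|\phi(0)|^2
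\geqslant\big(\zeta_1'q^{\frac23}-(1+\zeta_1')Bq^{\frac13}\big)\|\phi\|^2 .
\]
\end{lem}

\begin{proof}
Denote the integral by $I$. The function $\psi(t)=\Ai(q^{1/3}t-\zeta_1')$ is
positive on $[0,\infty)$, and $m=\psi'/\psi$ is $O(t^{1/2})$ at infinity
\cite[\S\S9.7, 9.9]{NIST}. Also $m(0)=0$ and $m'+m^2=qt-\zeta_1'q^{2/3}$.
Integrating the cross term by parts, we find
\[
0\leqslant\|\phi'-m\phi\|^2
=\int_0^\infty\big(|\phi'|^2+(m'+m^2)|\phi|^2\big)\,dt
=I-\zeta_1'q^{\frac23}\|\phi\|^2 .
\]
Next, $|\phi(0)|^2\leqslant2\|\phi'\|\|\phi\|\leqslant q^{-1/3}I+q^{1/3}\|\phi\|^2$,
and so
\[
I-B|\phi(0)|^2\geqslant(1-Bq^{-\frac13})I-Bq^{\frac13}\|\phi\|^2 .
\]
Since $1-Bq^{-1/3}\geqslant0$, we may insert the lower bound for $I$.
\end{proof}

\section{A lower bound for the scaled operator}
\label{lb}

From now on, norms and inner products are those of
$L^2(X\times(0,\infty),dy\,dt)$, where $dy$ is the surface measure. All constants
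in this section and the next depend only on $\OO$ and $\gamma$.

\begin{thm}
\label{lower}
There is $C_0\geqslant1$ such that, whenever
\begin{equation}
\label{range}
\Re\zeta>0,\qquad|\zeta|\geqslant C_0,\qquad
-S|\zeta|^{\frac13}\leqslant\Im\zeta\leqslant0,
\end{equation}
every $v\in\mathscr E$ satisfying \eqref{bc} obeys
\begin{equation}
\label{main}
-\Im\langle(P-\zeta^2\rho^2)v,v\rangle\geqslant
2|\zeta|\big(\Im\zeta+S|\zeta|^{\frac13}-C_0|\zeta|^{-\frac13}\big)\|v\|^2 .
\end{equation}
\end{thm}

\begin{proof}
Integration by parts and \eqref{bc} give
\begin{equation}
\label{energy}
\begin{split}
\langle(P-\zeta^2\rho^2)v,v\rangle
={}&\iint\Big((\bar\omega\rho)^2|\partial_tv|^2
+\rho^2A\nabla v\cdot\nabla\bar v-\zeta^2\rho^2|v|^2\Big)\,dy\,dt\\
&+\langle\rho^2Vv,v\rangle-\bar\omega\int_X\beta\,|v(y,0)|^2\,dy .
\end{split}
\end{equation}
We compute the imaginary parts of the three terms in the double integral.

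First, $\bar\omega\rho=\bar\omega+Kt$, so
\begin{equation}
\label{normal}
-\Im\big((\bar\omega\rho)^2\big)=\tfrac{\sqrt3}2(1+2Kt)\geqslant\tfrac{\sqrt3}2 .
\end{equation}

Second, fix $y$ and let $\nabla_jv$ be the components of $\nabla v$ in a real
orthonormal eigenbasis of $W(y)$. Then
\[
\rho^2A\nabla v\cdot\nabla\bar v
=\sum_j\left(\frac{1+\omega Kt}{1+\omega K_jt}\right)^2|\nabla_jv|^2 .
\]
The function $s\mapsto\arg(1+\omega s)$ is increasing on $[0,\infty)$, with values
in $[0,\pi/3)$. Since $K\leqslant K_j$, each coefficient in the sum has its
argument in $(-2\pi/3,0]$. Therefore
\begin{equation}
\label{tangent}
-\Im\big(\rho^2A\nabla v\cdot\nabla\bar v\big)\geqslant0 .
\end{equation}

Third, write $\zeta^2=a-ib$ with $a,b$ real. By \eqref{range},
\begin{equation}
\label{ab}
a=|\zeta|^2+O(|\zeta|^{\frac23}),\qquad
0\leqslant b\leqslant-2|\zeta|\Im\zeta\leqslant2S|\zeta|^{\frac43}.
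\end{equation}
In particular $a>0$ if $C_0$ is large. Expanding $\rho^2=(1+\omega Kt)^2$, we get
\begin{equation}
\label{linear}
\Im(\zeta^2\rho^2)=-b+(\sqrt3a-b)Kt+\tfrac12(\sqrt3a+b)K^2t^2
\geqslant-b+\tfrac{\sqrt3}2qt,
\end{equation}
where
\[
q=2K\big(a-b/\sqrt3\big)=2K|\zeta|^2\big(1+O(|\zeta|^{-\frac23})\big).
\]

Let $B=1+\max|\beta|$, and let $M$ be a bound for $|\rho^2V|$, given by
\eqref{pot}. Inserting \eqref{normal}, \eqref{tangent} and \eqref{linear} in
\eqref{energy}, we see that the left side of \eqref{main} is at least
\[
\frac{\sqrt3}2\int_X\left(\int_0^\infty\big(|\partial_tv|^2+qt|v|^2\big)\,dt
-B|v(y,0)|^2\right)dy-(b+M)\|v\|^2 .
\]
For large $C_0$ we have $q\geqslant B^3$. By Lemma \ref{airylem}, applied for each
$y$, the last expression is at least
\[
\Big(\tfrac{\sqrt3}2\zeta_1'q^{\frac23}-O(q^{\frac13})-b-M\Big)\|v\|^2
=\Big(2S|\zeta|^{\frac43}-b+O(|\zeta|^{\frac23})\Big)\|v\|^2 ,
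\]
since $\frac{\sqrt3}2\zeta_1'(2K)^{2/3}=2S$. Finally
$-b\geqslant2|\zeta|\Im\zeta$ by \eqref{ab}, and \eqref{main} follows.
\end{proof}

\section{The resonance-free region}
\label{pf}

\begin{proof}[Proof of Theorem \ref{polefree}]
Let $\zeta$ be a resonance with $|\zeta|$ large. The poles in $\Im\zeta>0$ form a
bounded subset of the imaginary axis, since $P^{(\gamma)}$ is self-adjoint and
bounded below. Hence $\Im\zeta\leqslant0$. If $\Im\zeta<-S|\zeta|^{1/3}$, then
\eqref{sharp} holds, so assume $\Im\zeta\geqslant-S|\zeta|^{1/3}$. As $\gamma$ is
real, $R(-\bar z)g=\overline{R(z)\bar g}$, and so we may also assume $\Re\zeta>0$.

Now $\zeta$ satisfies \eqref{range} and $|\arg\zeta|\leqslant\pi/6$. Apply Theorem
\ref{lower} to the function $v\neq0$ of Proposition \ref{eigen}. The left side of
\eqref{main} vanishes, and therefore
\[
\Im\zeta+S|\zeta|^{\frac13}\leqslant C_0|\zeta|^{-\frac13}.
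\]
This proves \eqref{sharp}. Since $\Im\zeta+S|\zeta|^{1/3}$ is bounded on bounded
sets, it is bounded above on the set of all resonances. Thus \eqref{region}
contains none of them when $C$ is large.
\end{proof}

\begin{rem}
For the Dirichlet condition $v(y,0)=0$, and \eqref{energy} has no boundary term.
In place of Lemma \ref{airylem} one uses that the lowest Dirichlet eigenvalue of
$-\partial_t^2+qt$ is $\zeta_1q^{2/3}$, where $-\zeta_1$ is the largest zero of
$\Ai$. This gives Theorem \ref{polefree} with $\zeta_1$ in place of $\zeta_1'$, and
so recovers the resonance-free region of \cite{HL} and \cite{SZ3}.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cont}]
For $y\in X$ and $x\in\overline\OO$ put
\[
Q=|y-x|^2+2w\,(y-x)\cdot\nu(y)+w^2 .
\]
For real $w$ this is $|y+w\nu(y)-x|^2$. Convexity gives
$(y-x)\cdot\nu(y)\geqslant0$. Hence for $w=|w|e^{i\theta}\neq0$ with
$|\theta|<\pi/2$,
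\begin{equation}
\label{dist}
\Re(e^{-i\theta}Q)\geqslant\big(|y-x|^2+|w|^2\big)\cos\theta>0 .
\end{equation}
In particular $Q\notin(-\infty,0]$. The principal square root $r=Q^{1/2}$ is thus
smooth, holomorphic in $w$, and has positive real part. The formula
\begin{equation}
\label{ext}
U(y,w)=\int_{\OO}E(r)f(x)\,dx
\end{equation}
defines the extension in (1), and it may be differentiated under the integral
sign. Below, $\partial^\alpha$ denotes a derivative in $(y,w)$, taken in one of
finitely many coordinate charts of $X$.

For (2), let $w\in\Sigma$ and $0<|w|\leqslant1$. Then $Q$ and its derivatives are
bounded, and $|r|^2\geqslant\frac12|y-x|^2$ by \eqref{dist}. The chain rule and
\eqref{hankel} give
\[
|\partial^\alpha(E(r))|\leqslant C_\alpha|y-x|^{-N}
\]
for some $N=N(\alpha)$. On the other hand, $f$ is smooth on $\RR^n$ and zero
outside $\overline\OO$, so it vanishes to infinite order at $y$. By Taylor's
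formula, $|f(x)|\leqslant C_N|y-x|^N$ uniformly in $y\in X$. Hence every derivative
of \eqref{ext} is bounded for these $w$, which form a convex set. Every derivative
is therefore Lipschitz there, and extends continuously to $w=0$.

For (3), let $w=\omega t$ with $t$ large. Then
\[
r=w\big(1+2w^{-1}(y-x)\cdot\nu(y)+w^{-2}|y-x|^2\big)^{\frac12},
\]
so $r-w$ is bounded together with all its derivatives, uniformly in $x$ and $y$.
Since $|\arg\zeta|\leqslant\pi/6$, we have $\Im(\zeta w)\geqslant|\zeta|t/2$. Now
\eqref{hankel} gives $\partial^\alpha(E(r))=O(e^{-|\zeta|t/2})$, and (3) follows
from \eqref{ext}.
\end{proof}

\end{document}
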